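# Long-time tail of the imbalance in disordered XX and XXZ chains with on-site dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dephasing makes the staggered magnetization, or imbalance, of a disordered spin chain decay. For the XX chain, a $t^{-3/2}$ tail has been inferred from numerics and an approximate Liouvillian spectrum. For interacting chains, stretched exponentials have been proposed. We analyze the full Lindblad equation of the infinite chain at arbitrary hopping, dephasing and bounded independent disorder. For the XX chain started from the Néel state, we prove the $t^{-3/2}$ law with its exact amplitude and an error $O(t^{-2})$. The amplitude is a variance of a nonlocal resistivity matrix, and it has a closed form at weak hopping and at strong disorder. For the interacting XXZ chain with continuously distributed fields, we prove that the linear-response imbalance lies between $ct^{-3/2}$ and $o(1/t)$ at all late times. This holds for every interaction strength outside a discrete set, and in particular for all weak interactions.

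## I. Introduction

A noninteracting chain with random fields is Anderson localized [1] and retains a memory of its initial state. A standard measure of this memory is the imbalance,

$$I=\frac1L\sum_{n=1}^L(-1)^n\langle\sigma^z_n\rangle, \tag{1}$$

which equals 1 in the Néel state. On-site dephasing erases the memory, and we ask how $I$ approaches zero.

At strong disorder, the dynamics with or without interactions is approximated by a classical hopping process [2–4], and stretched exponential decay was reported in Refs. [2,3]. Ghosh and Žnidarič [5] found that in the XX chain the stretched exponential is a transient, followed by a $t^{-3/2}$ tail. They obtained the tail from an estimate of the slow eigenvalues and a numerically observed scaling of the overlaps. They also expected most of their picture to survive weak interactions.

Such tails are familiar in classical disordered media, from mode-coupling theory [6] and from solvable one-dimensional models [7,8]. For closed diffusive chains, a diagrammatic calculation predicts the slower law $I\sim t^{-1/2}$ [9]. For Lindblad dynamics, diffusion has been proved for one particle in a random potential [10], and tails have been computed in clean chains [11]. We know of no published proof of the imbalance tail for a disordered Lindblad chain, and of no power-law lower bound on it in the presence of interactions.

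In this work we provide both, without passing to a classical effective model. We borrow several ideas: Mori's projection [12], the expansion in resistance fluctuations of Ref. [7], the resolvent method of Kipnis and Varadhan [13], and projection onto products of slow quantities [6,14]. We also use a momentum decomposition of disorder averages [10] and label operator strings by their endpoints, as in work on operator spreading [15].

## II. Summary of results

We consider the infinite chain

$$H=\sum_n\left[-J(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1})+U\sigma^z_n\sigma^z_{n+1}+h_n\sigma^z_n\right] \tag{2}$$

with Lindblad operators $\sqrt{\gamma/2}\,\sigma^z_n$, normalized as in Ref. [5], and arbitrary $J,\gamma>0$. The fields are independent and identically distributed, with $|h_n|\le W$ and variance $\nu>0$. Some statements require their distribution to have infinite support, as the box distribution does.

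For $U=0$, $I(t)$ is the imbalance after a quench from the Néel state. For $U\ne0$, it is the linear response to a weak Néel polarization. Our results are as follows.

**(I) Exact tail of the XX chain.** For $U=0$,

$$I(t)=\frac{\kappa}{16\sqrt\pi\,(Dt)^{3/2}}+O(t^{-2}),\qquad D=\frac{8J^2}{\bar r},\qquad \kappa=\frac{S}{\bar r^{\,2}}. \tag{3}$$

Here $\bar r$ and $S$ are the mean and the staggered variance of an explicit resistivity matrix, defined in Eqs. (16) and (17). If the support is infinite, then $\kappa>0$.

**(II) Closed forms.** The coefficients satisfy

$$D\simeq\frac{4J^2\gamma}{\nu+2\gamma^2},\qquad \kappa\simeq\left(\frac{\nu}{\nu+2\gamma^2}\right)^2, \tag{4}$$

where $\simeq$ means that the ratio tends to 1. This holds as $J\to0$ with everything else fixed. It also holds as $W\to\infty$ at fixed $J,\gamma$, when $h_n/W$ has a fixed distribution without atoms.

**(III) Interacting chain.** For every real $U$, $I(t)=o(1/t)$. If the support is infinite, there is a set $\mathcal Z\subset\mathbb R\setminus\{0\}$ without accumulation points such that, for each $U\notin\mathcal Z$,

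$$I(t)\ge c\,t^{-3/2}\quad\text{for all sufficiently large }t, \tag{5}$$

with $c>0$. By (I), the exponent in this bound is attained at $U=0$.

Section III sets up the equations, Sec. IV derives these results, and Sec. V discusses their scope. Technical estimates are proved in the appendices. Constants $C,c>0$ may depend on the model, but not on the time $t$, the Laplace variable $s$ or the momentum $k$.

## III. Model

We work in the Heisenberg picture with the inner product $\langle O,O'\rangle=\operatorname{tr}(O^\dagger O')/\operatorname{tr}1$. The Pauli strings other than the identity form an orthonormal basis of a Hilbert space $\mathcal H$. Let $Q_n$ project onto strings with $\sigma^x$ or $\sigma^y$ at site $n$. The generator is

$$\mathcal L=i[H,\cdot\,]-2\gamma\sum_nQ_n .$$

Let $P$ project onto the diagonal strings, made of $\sigma^z$ only. We set $Q=1-P$ and

$$\|u\|_{\mathcal N}^2=\sum_n\|Q_nu\|^2\ge\|Qu\|^2 .$$

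The part of $\mathcal L$ that moves an end of a string is bounded, and it moves the end by one site. The remainder is a direct sum of bounded dissipative operators, one for each string length. Hence $\mathcal L$ generates a contraction semigroup, and operators of finite length form a core. For large $\operatorname{Re}s$, expanding in the end-moving part shows that $R_s=(s-\mathcal L)^{-1}$ decays exponentially in the displacement of either end. We first derive identities involving infinite sums for such $s$ and then continue them analytically.

With $\mathbb E$ the disorder average, define

$$I(t)=\sum_m(-1)^m\,\mathbb E\langle\sigma^z_0,e^{t\mathcal L}\sigma^z_m\rangle . \tag{6}$$

For the initial state $\prod_n[1+\eta(-1)^n\sigma^z_n]/2$, the derivative of the imbalance at $\eta=0$ is $I(t)$.

For $U=0$, the evolution closes on the $\sigma^z_n$ and the fermion bilinears

$$e_{nm}=\frac{\sigma^x_n\sigma^z\cdots\sigma^z\sigma^x_m+\sigma^y_n\sigma^z\cdots\sigma^z\sigma^y_m}{\sqrt2},\qquad j_{nm}=\frac{\sigma^x_n\sigma^z\cdots\sigma^z\sigma^y_m-\sigma^y_n\sigma^z\cdots\sigma^z\sigma^x_m}{\sqrt2},$$

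with $n<m$ [5]. These bilinears have zero expectation in the initial state. The imbalance is then exactly $\eta I(t)$, and $\eta=1$ is the Néel quench. By the ergodic theorem, almost every infinite sample gives the same value.

Write $j_n=j_{n,n+1}$, $e_n=e_{n,n+1}$, $e'_n=e_{n,n+2}$, $g=2\sqrt2J$ and $\Gamma=4\gamma$. For any $U$, direct commutation gives

$$\mathcal L\sigma^z_n=g(j_n-j_{n-1}),\qquad \mathcal Lj_n=g(\sigma^z_{n+1}-\sigma^z_n)-\Gamma j_n+Bj_n. \tag{7}$$

The remainder $Bj_n$ is local, off-diagonal and orthogonal to all $j_m$. For $U=0$ it is

$$Bj_n=2\delta_ne_n+2J(e'_n-e'_{n-1}),\qquad\delta_n=h_{n+1}-h_n. \tag{8}$$

An extensive operator of momentum $k$ is a sum $O^{(k)}=\sum_ne^{ikn}O_n$. Here $O_0$ is a field-dependent combination of strings with right end at site 0, and $O_n$ is obtained by translating both the strings and the fields. We identify $O^{(k)}$ with $O_0$ and use the norm per site, $(\mathbb E\|O_0\|^2)^{1/2}$. On this Hilbert space $\mathcal L$ acts as

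$$\mathcal L_k=\mathcal L^0+e^{-ik}\mathcal L^++e^{ik}\mathcal L^-,$$

where the bounded operators $\mathcal L^\pm$ move the right end by $\pm1$. We omit $k$ when it is clear. The operator $M=\sum_n(-1)^n\sigma^z_n$ has momentum $\pi$, and $I(t)=\langle M,e^{t\mathcal L}M\rangle$.

Let $\Theta$ be transposition, which sends $\sigma^y\to-\sigma^y$. It is a unitary involution and equals 1 on diagonal strings. We use three facts:

$$\operatorname{Re}\langle u,\mathcal L_ku\rangle=-2\gamma\|u\|^2_{\mathcal N},\qquad\Theta\mathcal L_k\Theta=\mathcal L_k^*, \tag{9}$$

$$\|\mathcal L_k-\mathcal L_0\|\le C|k|,\qquad P(\mathcal L_k-\mathcal L_0)P=0, \tag{10}$$

$$\mathbb E\|Q_lO^{(k)}\|_{\mathcal H}^2=\sum_n\mathbb E\|Q_{l-n}O_0\|_{\mathcal H}^2=\|O\|_{\mathcal N}^2 . \tag{11}$$

Equation (9) holds because $H$ is real symmetric. The second part of Eq. (10) holds because the commutator of $H$ with a diagonal operator has no diagonal part. Equation (11) follows from translation invariance of the disorder.

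## IV. Asymptotic decay

### A. Upper bound

Define the region

$$\Sigma=\{s\ne0:\ \operatorname{Re}s\ge-\min(|\operatorname{Im}s|,\gamma/4)\}.$$

Put $\mu=\min(|s|,1)$ and $\|u\|_s^2=\mu\|u\|^2+\|u\|_{\mathcal N}^2$, and let $\|\cdot\|_*$ be the dual norm. Appendix A proves that $\Sigma$ lies in the resolvent set and that, for every $k$,

$$\|R_sf\|_s\le C\|f\|_*\le C\left(\|Qf\|+\mu^{-1/2}\|Pf\|\right). \tag{12}$$

It also proves that, for fixed $k$ and $f$ with $Pf=0$,

$$QR_sf\ \text{ converges in }\|\cdot\|_{\mathcal N}\text{ as }s\to0\text{ in }\Sigma. \tag{13}$$

By Eq. (9), both statements hold for $R_s^*$ as well.

Although $M$ is diagonal, it behaves like an off-diagonal source. Equation (7) gives $M=\mathcal LO+O'$, where $O=-\sum_n(-1)^nj_n/(2g)$ and $O'$ are both off-diagonal. Hence, with a hat denoting the Laplace transform,

$$R_sM=-O+sR_sO+R_sO',\qquad \hat I(s)=s\langle\Theta O,R_sM\rangle+\langle\Theta O',R_sM\rangle. \tag{14}$$

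Thus $\|R_sM\|_s\le C$ for $|s|\le1$, and both $QR_sM$ and $\hat I(s)$ converge as $s\to0$. For large $|s|$, use

$$R_sM=M/s+\mathcal LM/s^2+R_s\mathcal L^2M/s^2.$$

It shows that $\|R_sM\|_{\mathcal N}$ and $\hat I(s)-1/(s+\gamma)$ are $O(|s|^{-2})$.

We can therefore invert these transforms along the boundary of $\Sigma\cap\{|s|\ge1/t\}$. The two vertical half-lines contribute $O(e^{-\gamma t/4})$, and so does a constant term on the rest of the contour. On that rest,

$$\int|e^{st}|\,|s|^p\,|ds|\le Ct^{-1-p}$$

for each fixed $p$. A remainder that is $o(1)$ as $s\to0$ contributes $o(1/t)$, by dominated convergence. For every $U$ we obtain

$$I(t)=o(1/t),\qquad\|Qe^{t\mathcal L}M\|=o(1/t). \tag{15}$$

### B. Exact tail of the XX chain

Set $U=0$. Let $\mathcal A$ be the compression of $i[H,\cdot\,]$ to the span of all $e_{nm}$ and all $j_{nm}$ with $m\ge n+2$. It is bounded, real and antisymmetric. Define the resistivity matrix

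$$(\mathsf r_s)_{nm}=(s+\Gamma)\delta_{nm}+\langle Bj_n,\mathcal G_sBj_m\rangle,\qquad\mathcal G_s=(s+\Gamma-\mathcal A)^{-1}. \tag{16}$$

It is analytic for $\operatorname{Re}s>-\Gamma$. It is symmetric because $\Theta\mathcal A\Theta=-\mathcal A$ and $\Theta Bj_n=Bj_n$. For real $s\ge0$, it satisfies $\mathsf r_s\ge\Gamma$. Appendix B shows that it is exponentially local, both in its indices and in its dependence on the fields.

Write $\mathsf r=\mathsf r_0$, $\mathcal G=\mathcal G_0$, $\epsilon_n=(-1)^n$, $\zeta_s=\mathsf r_s\epsilon$ and $\zeta=\mathsf r\epsilon$. The constants in Eq. (3) are

$$\bar r=\sum_m\mathbb E\,\mathsf r_{0m},\qquad S=\sum_n\operatorname{Cov}\big((\mathsf r\epsilon)_0,(\mathsf r\epsilon)_n\big). \tag{17}$$

From here on, $\zeta_n$ denotes the $n$th component of $\zeta$. For random sequences of momentum $0$ or $\pi$, we write $(f,f')=\mathbb Ef_0f_0'$ and $\|f\|^2=\mathbb E|f_0|^2$. Let $(\nabla a)_n=a_{n+1}-a_n$ and $\Delta=\nabla\nabla^*$.

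Expand $R_sM=\sum_na_n\sigma^z_n+\sum_nb_nj_n+u'$, with $u'$ in the space on which $\mathcal A$ acts. The three components of $(s-\mathcal L)R_sM=M$ are

$$sa-g\nabla^*b=\epsilon,\qquad(s+\Gamma)b+g\nabla a+B^*u'=0,\qquad u'=\mathcal G_sBb .$$

The last two give an exact Ohm's law, $\mathsf r_sb=-g\nabla a$. Since $\nabla\epsilon=\nabla^*\epsilon=-2\epsilon$, eliminating $a$ yields

$$K_sb=2g\epsilon,\qquad K_s=s\,\mathsf r_s+g^2\Delta .$$

Using $K_s\epsilon=s\zeta_s+4g^2\epsilon$, we find

$$b=\frac1{2g}\left(\epsilon-sK_s^{-1}\zeta_s\right). \tag{18}$$

Finally, $\hat I=(\epsilon,a)=(\epsilon,\mathsf r_sb)/(2g)$, so

$$\hat I(s)=\frac1{4g^2}\left[(\epsilon,\zeta_s)-s\,(\zeta_s,K_s^{-1}\zeta_s)\right]. \tag{19}$$

The first term is analytic at $s=0$. In the second, the sequence $\zeta$ has spectral density $S$ at zero momentum, so it couples to the diffusion pole. Appendix C proves that, uniformly in $\Sigma$ near zero,

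$$(\zeta_s,K_s^{-1}\zeta_s)=\frac{S}{2g\sqrt{s\bar r}}+O(1). \tag{20}$$

Therefore

$$\hat I(s)=\hat I(0)-\frac{S\sqrt s}{8g^3\sqrt{\bar r}}+O(|s|).$$

On the contour of Sec. IV A, Hankel's formula turns $\sqrt s$ into $-t^{-3/2}/(2\sqrt\pi)$, up to an exponentially small error. The remainder contributes $O(t^{-2})$. Since $g^2=8J^2$, this proves Eq. (3).

### C. Positivity of the amplitude

Assume that the support is infinite, and keep $U=0$. We show that there is a bounded real function $F$ of the fields in a finite interval $\Lambda$ such that

$$\mathbb EF=0,\qquad\beta_0:=\sum_n\mathbb E[F\zeta_n]\neq0. \tag{21}$$

This implies $S>0$. Indeed, let $F_n$ be $(-1)^n$ times the translate of $F$ by $n$. The covariance of $\sum_{n=1}^NF_n$ and $\sum_{n=1}^N\zeta_n$ is $N\beta_0+o(N)$. Their variances are $O(N)$ and $NS+o(N)$. The Cauchy–Schwarz inequality gives $\beta_0^2\le CS$.

Suppose that $\beta_0=0$ for every $F$. For field configurations that differ at finitely many sites, put

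$$\chi(h,h')=\sum_n[\zeta_n(h)-\zeta_n(h')].$$

By Appendix B, this sum converges uniformly and depends arbitrarily weakly on distant fields.

Let $h=h'$ outside $\Lambda$, and average $\chi$ over those outside fields. As a function of $h|_\Lambda$, the result is continuous and orthogonal to every $F$ of zero mean. It is therefore constant on the support, and the constant is zero because $\chi(h',h')=0$. Letting $\Lambda$ grow, we conclude that $\chi(h,h')=0$ whenever all the fields lie in the support.

Now take $h'$ constant, and obtain $h$ by adding $v$ at sites 1 and 2. The resulting function $\chi(v)$ vanishes on a bounded infinite set. It is real analytic by Appendix B, so it vanishes for all real $v$.

We contradict this at large $v$. The hopping term of Eq. (8) telescopes in the sum over $n$, and the only nonzero $\delta_n$ are $\delta_0=-\delta_2=v$. With $E=e_0-e_2$,

$$\chi(v)=4v^2\langle E,\mathcal GE\rangle+8Jv\sum_n(-1)^n\langle E,\mathcal Ge'_n\rangle .$$

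The last sum is bounded uniformly in $v$ by Appendix B. Antisymmetry of $\mathcal A$ and the identity $\|E\|^2=\langle(\Gamma+\mathcal A)E,\mathcal GE\rangle$ give

$$\langle E,\mathcal GE\rangle=\Gamma\|\mathcal GE\|^2\ge\frac{\Gamma\|E\|^4}{\|(\Gamma+\mathcal A)E\|^2}.$$

The right side is independent of $v$. The fields rotate $e_n$ only into $j_n$, and $j_n$ has been projected out of $\mathcal A$. Thus $\chi(v)\ge cv^2-C|v|$, a contradiction. This proves Eq. (21) and completes (I).

### D. Weak hopping and strong disorder

Split $\mathcal A=\mathcal A_h+\mathcal A_J$ into field and hopping parts, with $\|\mathcal A_J\|\le8J$. Since $\mathcal A_he_n=0$,

$$\mathcal Ge_n=(e_n+\mathcal G\mathcal A_Je_n)/\Gamma .$$

The second term vanishes as $J\to0$.

It also vanishes almost surely as $W\to\infty$ for a distribution without atoms. The vector $\mathcal A_Je_n$ is a combination of next-nearest-neighbor bilinears. On these, $\mathcal A_h$ has an inverse of size $1/(2|h_m-h_{m+2}|)\to0$, while $\mathcal G\mathcal A_h=\mathcal G(\Gamma-\mathcal A_J)-1$ stays bounded.

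In either limit, the hopping term of Eq. (8) is also negligible. Hence $\mathsf r$ becomes diagonal, with entries $4\gamma+\delta_n^2/\gamma$ and errors $o((1+W)^2)$. The bounds of Appendix B are uniform on this scale, so dominated convergence applies to both sums in Eq. (17).

The mean is $\bar r\simeq(4\gamma^2+2\nu)/\gamma$. For the variance, we may center the fields. The squares $h_n^2$ cancel in $\sum_n(-1)^n\delta_n^2$, apart from boundary terms. The remaining terms $-2(-1)^nh_nh_{n+1}$ are uncorrelated, and each has variance $4\nu^2$. Thus $S\simeq4\nu^2/\gamma^2$, which proves Eq. (4).

For the box distribution and $J=1$, Ref. [5] proposed $I\approx\sqrt\pi/[2(at)^{3/2}]$, where $a$ equals $\pi^2$ times the value of $D$ in Eq. (4). In the limits considered here, the exact tail is this expression multiplied by $\pi^2\kappa/8$. The factor tends to $\pi^2/8$ at strong disorder, and it vanishes with the disorder in the weak-hopping formula. At $W=8$ and $\gamma=1$, Eq. (4) gives about $1.03$ for the factor, consistent with the agreement reported there.

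### E. Lower bound for the interacting chain

For $U\ne0$ the equations no longer close on bilinears. We use time reversal to bound $I$ below by a variance, and then bound that variance by its component along the disorder function $F$ of Eq. (21).

Let $u(t)=e^{t\mathcal L}M$ and $a_n(t)=\langle\sigma^z_n,u(t)\rangle$. Equations (9) and (15) give

$$I(2t)=\langle\Theta u,u\rangle\ge\|Pu\|^2-\|Qu\|^2\ge\mathbb Ea_0(t)^2-o(t^{-2}). \tag{22}$$

Put $Y_n(t)=\mathbb E[Fa_n(t)]$. Up to a sign, $Y_n$ is the overlap of $a_0$ with a translate of $F$. Translates that differ by a nonzero multiple of $|\Lambda|$ are orthogonal. Applying Bessel's inequality in each residue class, and then Parseval's identity, we obtain

$$\mathbb Ea_0(t)^2\ge c\int_{-\pi}^{\pi}\Big|\sum_ne^{-ikn}Y_n(t)\Big|^2dk . \tag{23}$$

Let $h'$ be obtained from $h$ by independently resampling the fields in $\Lambda$, and let primes refer to $h'$. Then $F(h)$ is uncorrelated with every function of $h'$. Moreover,

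$$R_s-R'_s=R'_s\,\delta\mathcal L\,R_s,\qquad\delta\mathcal L=i\sum_{l\in\Lambda}(h_l-h'_l)\,Q_l[\sigma^z_l,\cdot\,]Q_l .$$

Define $Z_k=\sum_ne^{ikn}\sigma^z_n$ and $\mathcal J_k=\sum_ne^{ikn}j_{n-1}$. Equation (7) gives $\mathcal L^*Z_k=g(1-e^{-ik})\mathcal J_k$. Use

$$R_s^*Z_k=(Z_k+R_s^*\mathcal L^*Z_k)/\bar s$$

and $Q_lZ_k=0$. We arrive at the exact identity

$$\sum_ne^{-ikn}\hat Y_n(s)=\frac{g(1-e^{ik})}{s}\,\beta(k,s),\qquad\beta(k,s)=\mathbb E\big[F\langle R_s'^{*}\mathcal J_k,\,\delta\mathcal L\,R_sM\rangle_{\mathcal H}\big]. \tag{24}$$

Both $h$ and $h'$ have the original distribution. Equation (11) and the Cauchy–Schwarz inequality therefore give

$$|\beta(k,s)|\le C\|R_s^*\mathcal J_k\|_{\mathcal N}\|R_sM\|_{\mathcal N}.$$

Thus $\beta(k,s)$ continues analytically to $\Sigma$. It is bounded there and is $O(|s|^{-2})$ at infinity, uniformly in $k$.

We claim that there is a number $\beta=\beta(U)$ such that

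$$\beta(k,s)=\beta+O(|k|\,|s|^{-1/2})+o(1)\qquad\text{as }k,s\to0. \tag{25}$$

This follows in three steps.

1. Equations (10) and (12) give $\|(\mathcal L_k-\mathcal L_0)u\|_*\le C|k|\mu^{-1/2}\|u\|_s$, and the same bound holds for the adjoints. Replacing the resolvent at momentum $k$ by the one at momentum 0 therefore costs $O(|k||s|^{-1/2})$.
2. By Eqs. (13) and (14), the off-diagonal parts of both resolvent vectors can then be replaced by their limits as $s\to0$, at cost $o(1)$.
3. The remaining dependence on $k$ is through the phases in $Q_lO^{(k)}$, for a fixed $O$ with $\|O\|_{\mathcal N}<\infty$. Removing them costs $\big(\sum_n|e^{ikn}-1|^2\,\mathbb E\|Q_lO_n\|^2\big)^{1/2}$, which is $o(1)$ by dominated convergence.

Invert Eq. (24) on the contour of Sec. IV A. Uniformly for $|k|\le t^{-1/2}$,

$$\sum_ne^{-ikn}Y_n(t)=g(1-e^{ik})\left[\beta+O(|k|\sqrt t)+o(1)\right].$$

If $\beta\ne0$, choose $k_0>0$ small enough that the bracket has modulus at least $|\beta|/2$ for $|k|\le k_0/\sqrt t$ and all large $t$. Equations (22) and (23) then give

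$$I(2t)\ge c\int_{|k|\le k_0/\sqrt t}k^2\,dk-o(t^{-2})\ge c'\,t^{-3/2}.$$

It remains to show that $\beta$ is nonzero. Appendix D proves that $\beta(U)$ is real analytic on the whole real line, and that

$$\beta(U=0)=-\frac{\beta_0}{2g\bar r}\ne0. \tag{26}$$

Its zero set $\mathcal Z$ therefore excludes 0 and has no accumulation point. This completes (III).

## V. Discussion

We have obtained the tail of the Néel imbalance in the dephased XX chain, including its amplitude, at arbitrary values of the couplings. In the strong-disorder limit $\kappa\to1$, and the leading term becomes $(Dt)^{-3/2}/(16\sqrt\pi)$ for every bounded distribution without atoms.

For the XXZ chain with $U\notin\mathcal Z$, the linear-response imbalance is eventually positive and lies between two power laws. It cannot be a stretched exponential at asymptotic times, however strong the disorder. The upper bound also shows that the $t^{-1/2}$ tail predicted for closed chains [9] cannot survive any nonzero dephasing. In Eq. (24), the disorder couples the imbalance to the current rather than directly to the density, which produces the extra factor of $k$.

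Several questions remain open. With interactions, we have not proved an upper bound of order $t^{-3/2}$, shown that $\mathcal Z$ is empty, or treated the fully polarized Néel quench. For fields with finitely many values, Eq. (3) holds, but we have not proved $\kappa>0$ at all couplings. Our error bounds are at fixed parameters in the infinite chain. They do not describe the intermediate and finite-size regimes studied in Ref. [5].

## Appendix A: Resolvent estimates

**Proof of Eq. (12).** Let $s=x+iy\in\Sigma$, $f=(s-\mathcal L)u$ and $p=|\langle u,f\rangle|+|\langle\Theta u,f\rangle|$. By Eq. (9), $\langle\Theta u,\mathcal Lu\rangle$ is real. Therefore

$$x\|u\|^2+2\gamma\|u\|^2_{\mathcal N}\le p,\qquad|y|\,|\langle\Theta u,u\rangle|\le p .$$

If $x\ge|y|$, the first inequality gives $\|u\|_s^2\le Cp$.

Otherwise $|y|\ge|s|/\sqrt2$. Put $x_-=\max(-x,0)$, so that $x_-\le\min(|y|,\gamma/4)$. Every string that is odd under $\Theta$ is off-diagonal. Hence

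$$\|u\|^2\le\langle\Theta u,u\rangle+2\|u\|_{\mathcal N}^2\le\frac p{|y|}+\frac{p+x_-\|u\|^2}{\gamma}.$$

This gives $\|u\|^2\le\frac43p\,(|y|^{-1}+\gamma^{-1})$, and then $2\gamma\|u\|_{\mathcal N}^2\le p+x_-\|u\|^2\le3p$. Again $\|u\|_s^2\le Cp$.

Since $\Theta$ preserves $\|\cdot\|_s$, we have $p\le2\|u\|_s\|f\|_*$, and Eq. (12) follows. The set $\Sigma$ is connected and meets the resolvent set. The bound prevents the resolvent from diverging on it, so all of $\Sigma$ lies in the resolvent set.

**Proof of Eq. (13).** Let $Pf=0$ and $u_s=R_sf$, first with $0<s\le1$. By Eq. (12), $Qu_s$ and the real function $\varphi(s)=\langle\Theta f,u_s\rangle$ are bounded. The resolvent identity and Eq. (9) give

$$\frac{\varphi(s')-\varphi(s)}{s-s'}=\langle\Theta u_s,u_{s'}\rangle=\langle u_s,u_{s'}\rangle+O(1). \tag{A1}$$

In particular, $-\varphi'(s)=\|u_s\|^2+O(1)$. Thus $\int_0^1\|u_s\|^2ds<\infty$, and $\varphi(0^+)$ exists.

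For $s/2\le s'\le s$, the resolvent identity and $\|R_s\|\le1/s$ give $\|u_s\|\le2\|u_{s'}\|$. Integrating over $s'$ shows that $s\|u_s\|^2\to0$.

Next, $\mathcal L(u_s-u_{s'})=su_s-s'u_{s'}$. For $s'\le s/2$, Eqs. (9) and (A1) imply

$$2\gamma\|u_s-u_{s'}\|_{\mathcal N}^2\le(s+s')\operatorname{Re}\langle u_s,u_{s'}\rangle\le3|\varphi(s')-\varphi(s)|+Cs .$$

Comparing any two small values of $s$ with a much smaller third value shows that $Qu_s$ is Cauchy.

For complex $s\in\Sigma$, write $u_s-u_{|s|}=(|s|-s)R_su_{|s|}$. By Eq. (12), its $\mathcal N$ norm is at most $C|s|^{1/2}\|u_{|s|}\|$, which tends to zero.

## Appendix B: Locality of the resistivity

Write $\mathcal G_s=\int_0^\infty e^{-(s+\Gamma)t}e^{t\mathcal A}dt$, with $\operatorname{Re}s\ge0$. Expand $e^{t\mathcal A}$ in $\mathcal A_J$, in the interaction picture of $\mathcal A_h$. The field part preserves both endpoints of a bilinear and depends only on the fields at those endpoints. Each hopping factor moves one endpoint by one site.

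To reach a site at distance $\ell$, or to depend on its field, requires at least $\ell$ hopping factors. Since $e^{t\mathcal A}$ is unitary, the resulting matrix element, or its change, is at most

$$2\min\Big(1,\sum_{p\ge\ell}\frac{(8Jt)^p}{p!}\Big)\le2\min\big(1,e^{8eJt-\ell}\big).$$

Integration against $e^{-\Gamma t}$ gives $Ce^{-c\ell}$. These constants depend only on $\gamma$ and an upper bound for $J$, and not on the fields. With Eq. (8), we obtain

$$|(\mathsf r_s)_{nm}-s\delta_{nm}|\le C(1+W)^2e^{-c|n-m|},$$

$$|(\mathsf r_s)_{nm}(h)-(\mathsf r_s)_{nm}(h')|\le C(1+W)^2e^{-c\ell}\quad\text{if }h=h'\text{ on }[n-\ell,n+\ell]. \tag{B1}$$

If the fields have imaginary parts of size at most $y$, the bounds on $e^{t\mathcal A}$ acquire a factor $e^{4yt}$. They remain integrable for $y<\Gamma/8$. The series for $\chi(v)$ therefore converges locally uniformly in a strip, and it is analytic there.

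Let $\rho_n=\sum_m\mathsf r_{nm}-\bar r$, which has zero mean. By Eq. (B1), $\rho_n$ and $\zeta_n$ are uniformly within $Ce^{-c\ell}$ of functions of the fields in $[n-\ell,n+\ell]$. Their second and third centered joint moments thus decay exponentially in the diameter of the set of indices. For three indices, this holds because one is separated from the other two by at least half the diameter.

We also use McDiarmid's inequality [16]. If changing the $l$th independent variable changes a real function $X$ by at most $d_l$, then

$$\Pr(|X-\mathbb EX|>x)\le2\exp\Big(-2x^2\Big/\sum_ld_l^2\Big).$$

For $X=\sum_nc_n\zeta_n$ or $X=\sum_nc_n\rho_n$, we can take $d_l=C\sum_n|c_n|e^{-c|n-l|}$. Hence the fourth-moment norm satisfies

$$\|X-\mathbb EX\|_4\le C\Big(\sum_n|c_n|^2\Big)^{1/2}. \tag{B2}$$

## Appendix C: Expansion at small $s$

Let $|s|$ be small, with $|\arg s|\le3\pi/4$. Define $\|f\|_-^2=\langle f,(|s|+\Delta)^{-1}f\rangle$. Then $\|f\|_-\le|s|^{-1/2}\|f\|$ and $\|\nabla f\|_-\le\|f\|$.

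Because $\mathsf r\ge\Gamma$, $\Delta\ge0$ and $\mathsf r_s=\mathsf r+O(s)$, we have $|\langle f,K_sf\rangle|\ge c\langle f,(|s|+\Delta)f\rangle$. Consequently,

$$|(f,K_s^{-1}f')|\le C\|f\|_-\|f'\|_-,\qquad\|K_s^{-1}f\|\le C|s|^{-1/2}\|f\|_-. \tag{C1}$$

The same bounds hold for $K=s\mathsf r+g^2\Delta$.

The operator $G=(s\bar r+g^2\Delta)^{-1}$ is convolution with

$$G_n=\frac{\lambda^{|n|}}{\sqrt{s\bar r(s\bar r+4g^2)}},\qquad\lambda=1-\frac{\sqrt{s\bar r}}{g}+O(s).$$

Thus $G_n=(2g\sqrt{s\bar r})^{-1}+O(1+|n|)$, and

$$\max_n|G_n|\le C|s|^{-1/2},\qquad\sum_n|G_n|^2\le C|s|^{-3/2},\qquad\sum_n|(\nabla G)_n|^2\le C|s|^{-1/2}.$$

The mean of $\zeta$ is a multiple of $\epsilon$, and $G\epsilon=O(1)$. Exponential decay of covariances therefore gives

$$(\zeta,G\zeta)=\frac S{2g\sqrt{s\bar r}}+O(1),\qquad\|\zeta\|_-+\|\rho\|_-\le C|s|^{-1/4}. \tag{C2}$$

By Eqs. (C1) and (C2), replacing $\zeta_s$ and $K_s$ by $\zeta$ and $K$ changes the left side of Eq. (20) by $O(|s|^{1/4})$. Put $\tilde{\mathsf r}=\mathsf r-\bar r$ and $\phi=G\zeta$. Two uses of the resolvent identity give

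$$(\zeta,K^{-1}\zeta)=(\zeta,G\zeta)-s(\phi,\tilde{\mathsf r}\phi)+s^2(\tilde{\mathsf r}\phi,K^{-1}\tilde{\mathsf r}\phi). \tag{C3}$$

We show that the last two terms are bounded.

Let $\psi=(|s|+\Delta)^{-1}\rho$ and $q=\nabla^*\psi$. Equation (B2) gives

$$\|\phi\|_4+\|\psi\|_4\le C|s|^{-3/4},\qquad\|\nabla\phi\|_4+\|q\|_4\le C|s|^{-1/4}.$$

Decompose

$$(\tilde{\mathsf r}\phi)_n=\rho_n\phi_n+\xi_n,\qquad\xi_n=\sum_m\mathsf r_{nm}(\phi_m-\phi_n).$$

Locality gives $\|\xi\|\le C\|\nabla\phi\|\le C|s|^{-1/4}$. Hence $(\phi,\xi)=O(|s|^{-1})$ and $\|\xi\|_-=O(|s|^{-3/4})$.

The third centered moments are summable, and $\mathbb E\phi_0=O(1)$. Therefore

$$|\mathbb E\rho_0\phi_0^2|\le C\max_n|G_n|^2+C\|\phi\|\le C|s|^{-1}.$$

This bounds the second term of Eq. (C3).

For the third term, use the product rule

$$\rho_n\phi_n=|s|\psi_n\phi_n+[\nabla(q\phi)]_n-q_{n+1}(\nabla\phi)_n .$$

By Hölder's inequality,

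$$\|\rho\phi\|_-\le|s|^{1/2}\|\psi\|_4\|\phi\|_4+\|q\|_4\|\phi\|_4+|s|^{-1/2}\|q\|_4\|\nabla\phi\|_4\le C|s|^{-1}.$$

Equation (C1) now bounds the third term. This proves Eq. (20).

## Appendix D: Dependence on the interaction

**Analyticity.** Let $\mathcal V=i[\sum_n\sigma^z_n\sigma^z_{n+1},\cdot\,]$. Its $n$th term has norm 2. It acts only between strings that are off-diagonal at $n$ or $n+1$. Therefore

$$|\langle u,\mathcal Vu'\rangle|\le4\|u\|_{\mathcal N}\|u'\|_{\mathcal N},\qquad\|\mathcal Vu\|_*\le4\|u\|_s .$$

Fix a real $U_0$. By Eq. (12), the resolvent identity can be iterated to give

$$R_s(U)f=\sum_{p\ge0}(U-U_0)^p\,[R_s(U_0)\mathcal V]^p\,R_s(U_0)f .$$

The series converges in $\|\cdot\|_s$, with a radius independent of $s\in(0,1]$. The same holds for the adjoint. The initial vectors $R_s(U_0)M$ and $R_s^*(U_0)\mathcal J_0$ are uniformly bounded in this norm.

As functions of $U$, the quantities $\beta(0,s)$ thus extend to uniformly bounded analytic functions on a fixed disk around $U_0$. By Eq. (25), they converge for real $U$ as $s\downarrow0$. Vitali's theorem shows that the limit $\beta(U)$ is analytic near $U_0$.

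**Value at $U=0$.** For large $s$, undoing the resolvent identity in Eq. (24) gives $\beta(0,s)=\sum_n\mathbb E[Fb_n]$, with $b=2gK_s^{-1}\epsilon$. Now

$$b-b'=-sK_s'^{-1}(\mathsf r_s-\mathsf r_s')\,b .$$

Let $w=sK_s^{-1}\mathbf 1$, where $\mathbf 1$ is the constant sequence. Since $K_s$ is symmetric,

$$\beta(0,s)=-\sum_{n,m}\mathbb E\big[F\,w'_n\,(\mathsf r_s-\mathsf r'_s)_{nm}\,b_m\big]. \tag{D1}$$

By Eq. (B1), the kernel difference has a deterministic summable bound, uniform for $\operatorname{Re}s\ge0$. Both sides of Eq. (D1) are analytic near the positive axis, so it holds for all $s>0$.

Equations (C1) and (C2) give $\|K_s^{-1}\zeta\|+\|K_s^{-1}\rho\|\le Cs^{-3/4}$. Equation (18) and the identity $K_s\mathbf 1=s[\bar r\mathbf 1+\rho+O(s)]$ then imply, in mean square,

$$b=\frac{\epsilon}{2g}+O(s^{1/4}),\qquad w=\frac{\mathbf 1}{\bar r}+O(s^{1/4}).$$

Taking $s\downarrow0$ in Eq. (D1) yields

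$$\beta(U=0)=-\frac{\mathbb E[F\chi(h,h')]}{2g\bar r}=-\frac{\beta_0}{2g\bar r},$$

which is Eq. (26).
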